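\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}

\theoremstyle{remark}
\newtheorem*{Rems}{Remarks}
\newtheorem*{Ex}{Example}

\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\supp}{supp}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZL}{\mathit{ZL}^1}
\newcommand{\ZA}{\mathit{ZA}}
\newcommand{\Zl}{\mathit{Z}\ell^1}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}
\newcommand{\dcv}{\mathbin{\sharp}}

\begin{document}
\title[amenability of central algebras]{On amenability of central group
algebras and central Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and Main results} \label{Intro}
A Banach algebra $A$ is \emph{amenable} if all bounded derivations from $A$
into dual Banach $A$--bimodules are inner. By \cite{J2}, this is equivalent
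to the existence of a \emph{bounded approximate diagonal}, that is, a bounded
net $(w_\alpha)$ in the projective tensor product $A\ptp A$ with
\[
a\cdot w_\alpha-w_\alpha\cdot a\to0\,,\qquad m(w_\alpha)\,a\to a
\qquad(a\in A).
\]
Here $a\cdot(b\otimes c)=ab\otimes c$, $(b\otimes c)\cdot a=b\otimes ca$ and
$m(b\otimes c)=bc$. The infimum of $\sup_\alpha\lVert w_\alpha\rVert$ over all
such nets is the \emph{amenability constant} $\AM(A)$. It is infinite when $A$
is not amenable.

A compact group $G$ carries two natural commutative Banach algebras of class
functions. One is the centre $\ZL(G)$ of the group algebra, under convolution.
The other is the central Fourier algebra $\ZA(G)$, which consists of the class
functions in the Fourier algebra $A(G)$, under pointwise multiplication.

\begin{Thm} \label{thcomp}
For a compact group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\ZL(G)$ is amenable.
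\item[(ii)] $\ZA(G)$ is amenable.
\item[(iii)] $G$ has an open abelian subgroup.
\end{enumerate}
\end{Thm}

This proves the conjecture (i)$\Leftrightarrow$(iii) of Azimifard, Samei and
Spronk \cite{ASS} and the conjecture (ii)$\Leftrightarrow$(iii) of Alaghmandan
and Spronk \cite{AS}. The new implications are (i)$\Rightarrow$(iii) and
(ii)$\Rightarrow$(iii). Our method also decides the question for the centre
$\Zl(\Gamma)$ of the group algebra of any discrete group.

\begin{Thm} \label{thdisc}
Let $\Gamma$ be a discrete group and $B$ a group of automorphisms of $\Gamma$
containing the inner ones. The algebra $\ell^1(\Gamma)^B$ of $B$--invariant
elements of $\ell^1(\Gamma)$ is amenable if and only if the finite $B$--orbits
in $\Gamma$ have bounded cardinality.
\end{Thm}

\begin{Cor}
For a discrete group $\Gamma$, the algebra $\Zl(\Gamma)$ is amenable if and
only if the finite conjugacy classes of $\Gamma$ have bounded cardinality. If
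all conjugacy classes are finite, this happens if and only if the commutator
subgroup of $\Gamma$ is finite.
\end{Cor}

\noindent{\bf Some History}\\
The group algebra $L^1(G)$ is amenable exactly for amenable $G$ (Johnson
\cite{J1}), and $A(G)$ is amenable exactly when $G$ has an abelian subgroup of
finite index (Forrest and Runde \cite{FR}). Losert \cite{L} completed the
proof that $A(G)$ is weakly amenable exactly when the identity component $G^0$
is abelian.

For compact $G$, it was shown in \cite{ASS} that $\ZL(G)$ is not amenable if
$G$ is connected and non--abelian, or an infinite product of finite
non--abelian groups. The implication (iii)$\Rightarrow$(i) is due to
Alaghmandan and Crann \cite{AC}. The implication (iii)$\Rightarrow$(ii) is in
\cite{AS}, where (ii) is also ruled out for non--abelian $G^0$ and for the
infinite products just mentioned. Lasser \cite{La} proved that the
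$\ell^1$--algebra of a polynomial hypergroup is not amenable if the Haar
weights tend to infinity. Alaghmandan \cite{A} extended this to a class of
discrete commutative hypergroups, which excludes (ii) for infinite $G$ with
only finitely many irreducible representations in each dimension. Recently
Vuji\v{c}i\'c \cite{V} excluded (ii) for the $p$--adic affine group. Both
conjectures are listed as open in that paper.

For discrete groups, amenability of $\Zl(\Gamma)$ in the case of a finite
commutator subgroup goes back to \cite{ASS}. The converse was known for
restricted direct products of finite groups \cite{ACS1}, and for groups with
finite conjugacy classes whose sizes tend to infinity \cite{A}.

\begin{proof}[Proof of the Corollary]
Apply Theorem~\ref{thdisc} to the group of inner automorphisms. For the second
assertion use the theorem of B.\,H.\,Neumann \cite{N}: the conjugacy classes
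of a group have a common finite bound if and only if its commutator subgroup
is finite.
\end{proof}

\begin{proof}[Outline of Proof of the Theorems]
Our approach has a parallel in \cite{L}, which builds on work of Choi and
Ghandehari \cite{CG}. There the pointwise product of $A(G)$ is transferred to
the Fourier side, where it becomes the \emph{dual convolution} $\sharp$\,, and
is studied by decomposing tensor products. Two kinds of information about
$\sharp$ appear. Its support obeys triangle inequalities
(\cite{L}\,Sec.\,7), and its size is bounded by a ratio of Plancherel weights
(\cite{L}\,Sec.\,5). In \cite{L} such estimates serve to construct derivations
into symmetric modules.

Derivations of this kind cannot settle Theorem~\ref{thcomp}, because $\ZL(G)$
is weakly amenable for all compact $G$ \cite{ASS} and $\ZA(G)$ is weakly
amenable whenever $G^0$ is abelian \cite{AS}. We instead apply analogous estimates
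to approximate diagonals. Section~\ref{dual} gives their form for compact
groups. In Section~\ref{weight} we show that they force an approximate
diagonal to carry a fixed amount of mass at every scale attained by the
weight. Only finitely many scales can then occur. This yields
(ii)$\Rightarrow$(iii) in Section~\ref{secZA} and one half of
Theorem~\ref{thdisc}. The other half is proved in Section~\ref{disc}.

For $\ZL(G)$, amenability provides a single measure on $G$ that keeps all
normalized irreducible characters a fixed distance apart. In
Section~\ref{secZL} we use dual convolution with the representations of a
suitable infinite quotient of $G$ to produce two characters that this measure
fails to separate.
\end{proof}

\noindent{\bf Notations}\\
Haar measure on a compact group $G$ is normalized, and
$[x,g]=xgx^{-1}g^{-1}$. The set of equivalence classes of irreducible unitary
representations is $\widehat G$. For $\pi\in\widehat G$ we write $d_\pi$ for
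the degree, $\chi_\pi$ for the character and $\psi_\pi=\chi_\pi/d_\pi$ for the
normalized character. By Moore's theorem \cite{M}, $G$ has an open abelian
subgroup if and only if $\sup_\pi d_\pi<\infty$. For a set $X$, the unit
vectors of $\ell^1(X)$ are denoted by $\delta_x$, and a \emph{probability
vector} is a non--negative element of norm one. We identify
$\ell^1(X)\ptp\ell^1(X)$ with $\ell^1(X\times X)$ and write
$\langle\cdot,\cdot\rangle$ for its bilinear pairing with
$\ell^\infty(X\times X)$.

\section{Dual convolution for compact groups} \label{dual}
Let $G$ be compact. For $a\in\ell^1(\widehat G)$ put
$\check a=\sum_\pi a(\pi)\,\psi_\pi$\,. From the formula
$\lVert f\rVert_A=\sum_\pi d_\pi\lVert\pi(f)\rVert_1$ and Schur orthogonality
one sees that $a\mapsto\check a$ is an isometry of $\ell^1(\widehat G)$ onto
$\ZA(G)$. Its inverse is given by
\begin{equation} \label{coef}
a(\pi)=d_\pi^2\int_G\check a(x)\,\overline{\psi_\pi(x)}\,dx\,.
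\end{equation}
Dual convolution is defined by $(a\dcv b)^\vee=\check a\,\check b$. If
$N_{\pi\rho}^\sigma$ is the multiplicity of $\sigma$ in $\pi\otimes\rho$, then
\[
(\delta_\pi\dcv\delta_\rho)(\sigma)=
\frac{N_{\pi\rho}^\sigma\,d_\sigma}{d_\pi d_\rho}\,.
\]
In particular, the dual convolution of two probability vectors is a
probability vector. The Plancherel weight of $\pi$ in this parametrization is
$d_\pi^2$\,.

\begin{Lem} \label{est}
Let $\pi,\rho,\sigma\in\widehat G$.
\begin{enumerate}
\item[(a)] If $(\delta_\pi\dcv\delta_\rho)(\sigma)>0$, then
$d_\pi\le d_\rho d_\sigma$ and $d_\rho\le d_\pi d_\sigma$\,.
\item[(b)] $(\delta_\pi\dcv\delta_\rho)(\sigma)\le
d_\sigma^2/\max(d_\pi^2,d_\rho^2)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The number $N=N_{\pi\rho}^\sigma=\int_G\chi_\pi\chi_\rho\overline{\chi_\sigma}$
is also the multiplicity of $\rho$ in $\bar\pi\otimes\sigma$ and of $\pi$ in
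$\sigma\otimes\bar\rho$. Counting dimensions gives
$Nd_\rho\le d_\pi d_\sigma$ and $Nd_\pi\le d_\rho d_\sigma$\,. For $N\ge1$
this implies (a). Inserting the two bounds for $N$ into
$Nd_\sigma/(d_\pi d_\rho)$ gives (b).
\end{proof}

The next facts are classical in substance. They will be used in
Section~\ref{secZL}.

\begin{Lem} \label{normal}
Let $C$ be a closed normal subgroup of $G$.
\begin{enumerate}
\item[(a)] If $\rho$ is trivial on $C$ and
$(\delta_\pi\dcv\delta_\rho)(\sigma)>0$, then $\psi_\sigma=\psi_\pi$ on $C$.
\item[(b)] For $a\in\ell^1(\widehat G)$ and $x\in G$,
\[
\sum_\pi a(\pi)\,\lvert\psi_\pi(x)\rvert^2=\int_G\check a([x,g])\,dg\,.
\]
\item[(c)] If $G$ is metrizable, there are probability vectors $q_n$ on
$\widehat G$, supported by the representations that are trivial on $C$, such
that $0\le\check q_n\le1$ and $\check q_n\to1_C$ pointwise.
\end{enumerate}
\end{Lem}
\begin{proof}
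By Schur's lemma,
\begin{equation} \label{schur}
\int_G\pi(gxg^{-1})\,dg=\psi_\pi(x)\,I\qquad(\pi\in\widehat G,\ x\in G).
\end{equation}

(a) For $x\in C$ we have $\rho(gxg^{-1})=I$ for all $g$. Hence
$\int_G(\pi\otimes\rho)(gxg^{-1})\,dg=\psi_\pi(x)I$. Restrict this operator to
a copy of $\sigma$ and compare with \eqref{schur} for $\sigma$.

(b) Apply \eqref{schur} to $x^{-1}$, multiply by $\pi(x)$ and take the
normalized trace. This gives
$\int_G\psi_\pi([x,g])\,dg=\lvert\psi_\pi(x)\rvert^2$. Now sum over $\pi$.

(c) There are at most countably many $\rho\in\widehat G$ that are trivial on
$C$. Choose numbers $t_\rho>0$ for them with $\sum t_\rho=1$, and put
\[
\omega=\sum_\rho t_\rho\,\tfrac14\,(2+\psi_\rho+\psi_{\bar\rho})\,.
\]
Then $0\le\omega\le1$. Moreover, $\omega(x)=1$ holds if and only if
$\rho(x)=I$ for all these $\rho$, that is, if and only if $x\in C$. Define
$q_n$ by $\check q_n=\omega^n$.
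\end{proof}

\section{Convolution algebras with a weight} \label{weight}
In this section $X$ is a set and $\sharp$ is a product that makes $\ell^1(X)$
a unital Banach algebra, not necessarily commutative. We assume that
$\delta_x\dcv\delta_{x'}$ is a probability vector for all $x,x'\in X$. We also
assume that a function $h\colon X\to[1,\infty[$ is given which has the two
properties found in Lemma~\ref{est}:
\begin{gather}
(\delta_x\dcv\delta_{x'})(z)>0\ \Longrightarrow\
h(x)\le h(x')\,h(z)\ \text{ and }\ h(x')\le h(x)\,h(z)\,,
\tag{$\mathcal T$}\label{T}\\[1mm]
(\delta_x\dcv\delta_{x'})(z)\le\frac{h(z)}{\max(h(x),h(x'))}\,.
\tag{$\mathcal W$}\label{W}
\end{gather}
We abbreviate $H(x,x')=\max(h(x),h(x'))$.

\begin{Lem} \label{test}
Let $y\in X$ and $t=h(y)$. There is a function
$\Theta_y\colon X\times X\to[0,2]$ with the following properties.
\begin{enumerate}
\item[(a)] $\Theta_y(x,x')=0$ whenever $H(x,x')<\sqrt t$\,.
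\item[(b)] $\Theta_y\le 2t^2/H$.
\item[(c)] $\langle\Theta_y,w_\alpha\rangle\to1$ for every bounded approximate
diagonal $(w_\alpha)$ of $\ell^1(X)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $\Phi(u,v)=(\delta_u\dcv\delta_v)(y)$. Then $0\le\Phi\le1$ and
$\langle\Phi,w\rangle=m(w)(y)$ for $w\in\ell^1(X\times X)$. Split
$\Phi=\Phi^++\Phi^-$, where $\Phi^+$ is the part of $\Phi$ on
$\{(u,v):h(u)>h(v)\}$ and $\Phi^-$ is the part on $\{(u,v):h(u)\le h(v)\}$.
Define
\begin{equation} \label{theta}
\Theta_y(x,x')=\sum_u(\delta_y\dcv\delta_x)(u)\,\Phi^-(u,x')
+\sum_v(\delta_{x'}\dcv\delta_y)(v)\,\Phi^+(x,v)\,.
\end{equation}
Both sums are averages of numbers in $[0,1]$, so $0\le\Theta_y\le2$. In the
proofs of (a) and (b), $u$ ranges over $\supp(\delta_y\dcv\delta_x)$ and $v$
over $\supp(\delta_{x'}\dcv\delta_y)$.

(a) Suppose that $h(x),h(x')<\sqrt t$\,. By \eqref{T},
\[
h(u)\ge t/h(x)>\sqrt t>h(x')\,,\qquad h(v)\ge t/h(x')>\sqrt t>h(x)\,.
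\]
Thus $\Phi^-(u,x')=0$ and $\Phi^+(x,v)=0$.

(b) Again by \eqref{T}, we have $h(u)\ge h(x)/t$ and $h(v)\ge h(x')/t$. Since
$t\ge1$, both $H(u,x')$ and $H(x,v)$ are at least $H(x,x')/t$. By \eqref{W},
$\Phi\le t/H$. Hence each sum in \eqref{theta} is at most $t^2/H(x,x')$.

(c) For $w\in\ell^1(X\times X)$, formula \eqref{theta} gives
\begin{align*}
\langle\Theta_y,w\rangle
&=\langle\Phi^-,\delta_y\cdot w\rangle+\langle\Phi^+,w\cdot\delta_y\rangle\\
&=\langle\Phi,\delta_y\cdot w\rangle
+\langle\Phi^+,w\cdot\delta_y-\delta_y\cdot w\rangle\\
&=\bigl(\delta_y\dcv m(w)\bigr)(y)
+\langle\Phi^+,w\cdot\delta_y-\delta_y\cdot w\rangle\,.
\end{align*}
Take $w=w_\alpha$\,. The last term tends to $0$. The net $m(w_\alpha)$
converges in norm to the unit, so the first term tends to $\delta_y(y)=1$.
\end{proof}

\begin{Pro} \label{scales}
Suppose that $h$ takes values $t_1,\dots,t_k$ with $t_{i+1}\ge4t_i^4$ for
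$1\le i<k$. Then $\AM(\ell^1(X))\ge k/4$. In particular, if $\ell^1(X)$ is
amenable, then $h$ is bounded.
\end{Pro}
\begin{proof}
Choose $y_i$ with $h(y_i)=t_i$ and put $\Theta=\sum_{i=1}^k\Theta_{y_i}$\,. We
claim that $0\le\Theta\le4$.

Fix $(x,x')$. If $H(x,x')<\sqrt{t_1}$\,, then $\Theta(x,x')=0$ by
Lemma~\ref{test}(a). Otherwise let $j$ be the largest index with
$\sqrt{t_j}\le H(x,x')$. The terms with $i>j$ vanish, and the term with $i=j$
is at most $2$. The hypothesis gives
$\sqrt{t_{l+1}}\ge2t_l^2\ge2\sqrt{t_l}$ for each $l<k$. Hence
$\sqrt{t_j}\ge2^{j-i}t_i^2$ for $i<j$, and Lemma~\ref{test}(b) yields
\[
\sum_{i<j}\Theta_{y_i}(x,x')\le\sum_{i<j}\frac{2t_i^2}{\sqrt{t_j}}
\le2\sum_{i<j}2^{-(j-i)}\le2\,.
\]
This proves the claim. For a bounded approximate diagonal,
Lemma~\ref{test}(c) now gives
\[
k=\lim_\alpha\,\langle\Theta,w_\alpha\rangle
\le4\sup_\alpha\lVert w_\alpha\rVert\,.
\]
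If $h$ is unbounded, then $k$ can be taken arbitrarily large.
\end{proof}

\section{The algebra $\ZA(G)$} \label{secZA}
\begin{proof}[Proof of Theorem~\ref{thcomp}, {\rm(ii)$\Leftrightarrow$(iii)}]
The algebra $\ZA(G)$ is isometrically isomorphic to
$(\ell^1(\widehat G),\sharp)$. By Lemma~\ref{est}, the weight
$h(\pi)=d_\pi^2$ satisfies \eqref{T} and \eqref{W}. If $\ZA(G)$ is amenable,
Proposition~\ref{scales} shows that the degrees $d_\pi$ are bounded. By
Moore's theorem, $G$ has an open abelian subgroup. The converse is proved in
\cite{AS}.
\end{proof}

\begin{Ex}
A single large degree does not make the amenability constant large, so the use
of many scales is essential. Let $G$ be the affine group of the field with
$q\ge3$ elements and $N$ its subgroup of translations. This group has an
irreducible representation of degree $q-1$. Its conjugacy classes are $\{e\}$,
$N\setminus\{e\}$ and the cosets $xN\ne N$. With $D=\{(x,y):xN=yN\}$, the
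indicator function of the conjugacy relation equals
\[
2\cdot1_{\{e\}\times\{e\}}-1_{N\times\{e\}}-1_{\{e\}\times N}+1_D\,.
\]
This function is a diagonal for $\ZA(G)$. The four sets are normal subgroups
of $G\times G$, so their indicators have norm one in
$\ZA(G\times G)=\ZA(G)\ptp\ZA(G)$. Hence $\AM(\ZA(G))\le5$ for all $q$. See
\cite{ACS2} for the same phenomenon in $\ZL(G)$.
\end{Ex}

\begin{Rems}
(a) The proof is quantitative and gives information for finite groups too. If
$G$ has irreducible degrees $d_1,\dots,d_k$ with $d_{i+1}\ge2d_i^4$, then
$\AM(\ZA(G))\ge k/4$.

(b) Lemma~\ref{est} uses only the integrality of the multiplicities, Frobenius
reciprocity and the count of dimensions. It therefore holds in any fusion
algebra with a dimension function $d$, in the sense of \cite{HI}. If the
associated $\ell^1$--algebra is amenable, then $d$ is bounded. This applies,
for instance, to the representation ring of a compact quantum group.
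\end{Rems}

\section{The algebra $\ZL(G)$} \label{secZL}
The main step is the following statement about characters, which does not
involve Banach algebras.

\begin{Pro} \label{close}
Let $G$ be a compact group without an open abelian subgroup, and let $\nu$ be
a finite positive Radon measure on $G$. Then
\[
\inf\Bigl\{\,\int_G\lvert\psi_\pi-\psi_\sigma\rvert^2\,d\nu\;:\;
\pi,\sigma\in\widehat G,\ \pi\ne\sigma\Bigr\}=0\,.
\]
\end{Pro}
\begin{proof}
By Moore's theorem there is a sequence of irreducible representations whose
degrees tend to infinity. Let $L$ be the intersection of their kernels. The
group $G/L$ is metrizable and has unbounded degrees, so it has no open abelian
subgroup. Its irreducible representations lift to $G$. Replacing $G$ by $G/L$
and $\nu$ by its image, we may assume that $G$ is metrizable. Fix
$\varepsilon>0$.

\smallskip\noindent
\emph{Step 1: a normal null subgroup $C$.}
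Let $F$ be the set of elements of $G$ whose centralizer is open. A compact
metrizable space has only countably many clopen subsets. Hence there are open
normal subgroups $N_1\supseteq N_2\supseteq\cdots$ such that every open
subgroup contains one of them. The centralizer $C_k$ of $N_k$ is a closed
normal subgroup, the sequence $(C_k)$ increases, and $F=\bigcup_kC_k$\,.
Choose $k$ such that $C=C_k$ satisfies
\[
\nu(F\setminus C)<\varepsilon\,.
\]
The subgroup $C\cap N_k$ is abelian, so it is not open. Therefore $C$ is not
open, and it has Haar measure zero.

\smallskip\noindent
\emph{Step 2: characters that are small outside $C$.}
For $\pi\in\widehat G$ put
\[
r(\pi)=\int_{G\setminus C}\lvert\psi_\pi\rvert^2\,d\nu\,.
\]
By Lemma~\ref{normal}(b), every probability vector $a$ on $\widehat G$
satisfies
\begin{equation} \label{mean}
\sum_\pi a(\pi)\,r(\pi)=
\int_{G\setminus C}\int_G\check a([x,g])\,dg\,d\nu(x)\,.
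\end{equation}
Apply Lemma~\ref{normal}(c) to the trivial subgroup. This gives probability
vectors $p_n$ with $0\le\check p_n\le1$ and $\check p_n\to1_{\{e\}}$
pointwise. For each $x$, the integral $\int_G\check p_n([x,g])\,dg$ tends to
the Haar measure of the centralizer of $x$. This limit is $0$ for $x\notin F$
and at most $1$ for $x\in F$. By dominated convergence, the right side of
\eqref{mean} for $a=p_n$ has a limit not exceeding $\nu(F\setminus C)$. We can
thus fix a probability vector $p$ with
\begin{equation} \label{first}
\check p\ge0\,,\qquad\sum_\pi p(\pi)\,r(\pi)<\varepsilon\,.
\end{equation}

\smallskip\noindent
\emph{Step 3: dual convolution with $G/C$.}
Let $q_n$ be given by Lemma~\ref{normal}(c) for the subgroup $C$. We have
$0\le(p\dcv q_n)^\vee=\check p\,\check q_n\le\check p$. Hence \eqref{mean} and
\eqref{first} imply
\begin{equation} \label{second}
\sum_\sigma(p\dcv q_n)(\sigma)\,r(\sigma)<\varepsilon
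\qquad\text{for all }n\,.
\end{equation}
Define a probability vector on $\widehat G\times\widehat G$ by
\[
P_n(\pi,\sigma)=p(\pi)\,(\delta_\pi\dcv q_n)(\sigma)\,.
\]
Its marginals are $p$ and $p\dcv q_n$\,. By \eqref{first} and \eqref{second},
\begin{equation} \label{both}
\sum_{\pi,\sigma}P_n(\pi,\sigma)\,\bigl(r(\pi)+r(\sigma)\bigr)
<2\varepsilon\,.
\end{equation}
Next we estimate the mass of $P_n$ on the diagonal. For fixed $\pi$,
formula \eqref{coef} gives
\[
(\delta_\pi\dcv q_n)(\pi)
=d_\pi^2\int_G\lvert\psi_\pi\rvert^2\,\check q_n\,dx
\le d_\pi^2\int_G\check q_n\,dx\,.
\]
The right side tends to $0$, because $\check q_n\to1_C$ boundedly and $C$ is a
Haar null set. The left side is at most $1$. Dominated convergence with
respect to $p$ shows that $\sum_\pi P_n(\pi,\pi)\to0$. Fix $n$ for which this
sum is at most $\frac12$\,.

The pairs with $\pi\ne\sigma$ then have total mass at least $\frac12$\,. By
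\eqref{both}, one of them satisfies
\[
P_n(\pi,\sigma)>0\,,\qquad r(\pi)+r(\sigma)<4\varepsilon\,.
\]
The first inequality means that $(\delta_\pi\dcv\delta_\rho)(\sigma)>0$ for
some $\rho\in\supp q_n$\,. This $\rho$ is trivial on $C$, so
$\psi_\pi=\psi_\sigma$ on $C$ by Lemma~\ref{normal}(a). Consequently
\[
\int_G\lvert\psi_\pi-\psi_\sigma\rvert^2\,d\nu
=\int_{G\setminus C}\lvert\psi_\pi-\psi_\sigma\rvert^2\,d\nu
\le2\,\bigl(r(\pi)+r(\sigma)\bigr)<8\varepsilon\,.\qedhere
\]
\end{proof}

The passage from an approximate diagonal to a measure on $G\times G$ in the
next proof follows \cite{ASS}.

\begin{proof}[Proof of Theorem~\ref{thcomp}, {\rm(i)$\Leftrightarrow$(iii)}]
The implication (iii)$\Rightarrow$(i) is proved in \cite{AC}. Suppose that
$\ZL(G)$ has a bounded approximate diagonal $(w_\alpha)$.

For $f\in\ZL(G)$ the operator $\pi(f)$ is the scalar
$\gamma_\pi(f)=\int_Gf\,\psi_\pi\,dx$. So $\gamma_\pi$ is multiplicative on
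$\ZL(G)$. The function $f_\pi=d_\pi\overline{\chi_\pi}$ satisfies
$\gamma_\pi(f_\pi)=1$ and $\gamma_\sigma(f_\pi)=0$ for $\sigma\ne\pi$.
Therefore
\begin{align*}
(\gamma_\pi\otimes\gamma_\pi)(w_\alpha)
&=\gamma_\pi\bigl(m(w_\alpha)\star f_\pi\bigr)\to1\,,\\
(\gamma_\pi\otimes\gamma_\sigma)(w_\alpha)
&=(\gamma_\pi\otimes\gamma_\sigma)(f_\pi\cdot w_\alpha-w_\alpha\cdot f_\pi)\to0
\qquad(\pi\ne\sigma).
\end{align*}
The canonical map $\ZL(G)\ptp\ZL(G)\to L^1(G\times G)\subseteq M(G\times G)$
is contractive. Let $\mu$ be a weak* cluster point of the image of
$(w_\alpha)$. Then
\[
\int_{G\times G}\psi_\pi(x)\,\psi_\sigma(y)\,d\mu(x,y)=
\begin{cases}1&\text{if }\pi=\sigma,\\0&\text{if }\pi\ne\sigma.\end{cases}
\]
Let $\nu$ be the image of $\lvert\mu\rvert$ under the first coordinate
projection. For $\pi\ne\sigma$ we obtain
\[
1=\int\bigl(\psi_\pi(x)-\psi_\sigma(x)\bigr)\,\psi_\pi(y)\,d\mu(x,y)
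\le\lVert\mu\rVert^{1/2}
\Bigl(\int_G\lvert\psi_\pi-\psi_\sigma\rvert^2\,d\nu\Bigr)^{1/2}
\]
by the Cauchy--Schwarz inequality. The infimum in Proposition~\ref{close} is
thus at least $1/\lVert\mu\rVert$, and $G$ must have an open abelian subgroup.
\end{proof}

\section{Discrete groups} \label{disc}
Let $\Gamma$ and $B$ be as in Theorem~\ref{thdisc}. Let $X$ be the set of
finite $B$--orbits and $F$ their union, which is a $B$--invariant subgroup of
$\Gamma$. An invariant summable function vanishes on every infinite orbit.
Hence $\ell^1(\Gamma)^B=\ell^1(F)^B$, and
$\delta_O\mapsto\lvert O\rvert^{-1}1_O$ identifies $\ell^1(X)$ isometrically
with this algebra. We write $\sharp$ for the resulting product on $\ell^1(X)$.

\begin{Lem} \label{orbit}
The weight $h(O)=\lvert O\rvert$ satisfies \eqref{T} and \eqref{W}.
\end{Lem}
\begin{proof}
The number $(\delta_O\dcv\delta_{O'})(O'')$ is the probability that
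$xx'\in O''$, where $x\in O$ and $x'\in O'$ are chosen uniformly and
independently. Conditioning on $x$ bounds it by
$\lvert O''\rvert/\lvert O'\rvert$, and conditioning on $x'$ bounds it by
$\lvert O''\rvert/\lvert O\rvert$. This is \eqref{W}. If the probability is
positive, the $B$--invariant set $O''(O')^{-1}$ meets $O$ and so contains it.
Likewise $O'\subseteq O^{-1}O''$. This gives \eqref{T}.
\end{proof}

For the converse direction we use the following theorem of Schlichting
\cite{S} and Bergman and Lenstra \cite{BL}. \emph{If $B$ is a subgroup of a
group $S$ and the indices $[B:B\cap sBs^{-1}]$, $s\in S$, have a common finite
bound, then $S$ has a normal subgroup $N$ such that $N\cap B$ has finite index
in both $N$ and $B$.} It has the following known consequence.

\begin{Lem} \label{struct}
If the orbits in $X$ have bounded cardinality, there is a finite
$B$--invariant normal subgroup $K$ of $F$ such that $F/K$ is abelian and $B$
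acts on $F/K$ through a finite group.
\end{Lem}
\begin{proof}
Let $n$ bound the size of the orbits and put $S=F\rtimes B$. Every conjugate
of $B$ in $S$ has the form $xBx^{-1}$ with $x\in F$. It contains the
stabilizer of $x$ in $B$, which has index at most $n$. Take $N$ as in the
theorem above. Since $F\cap B$ is trivial and $[N:N\cap B]<\infty$, the normal
subgroup $K_0=N\cap F$ of $S$ is finite. For $\beta\in N\cap B$ and $x\in F$
we have
\[
\beta(x)\,x^{-1}=\beta x\beta^{-1}x^{-1}\in N\cap F\,.
\]
So the finite index subgroup $N\cap B$ of $B$ acts trivially on $F/K_0$\,.
Finally, the conjugacy classes of $F$ have at most $n$ elements, and its
commutator subgroup $F'$ is finite by \cite{N}. Put $K=K_0F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thdisc}]
If $\ell^1(\Gamma)^B$ is amenable, the finite orbits have bounded cardinality
by Lemma~\ref{orbit} and Proposition~\ref{scales}.

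Conversely, assume that they do, and take $K$ from Lemma~\ref{struct}. Let
$B_0$ be the kernel of the action of $B$ on $F/K$. It is a normal subgroup of
finite index, and it contains the conjugations by elements of $F$. Thus
$A=\ell^1(F)^{B_0}$ is a commutative unital Banach $*$--algebra. The finite
group $B/B_0$ acts on it with fixed point algebra $\ell^1(F)^B$. By
Lemma~\ref{fixed} of the Appendix, it suffices to show that $A$ is amenable.

For a coset $c\in F/K$ let $A_c$ be the space of elements of $A$ supported by
$c$. The cosets are $B_0$--invariant, so these spaces span a dense subspace of
$A$. Also $A_c\star A_{c'}\subseteq A_{cc'}$ and $A_c^*=A_{c^{-1}}$\,. The
space $A_K$ is a commutative unital $*$--subalgebra of the finite dimensional
$C^*$--algebra $\C[K]$. It is therefore spanned by its minimal projections
$p_1,\dots,p_l$\,, whose sum is the unit. Since
$p_j(e)=\lVert p_j\rVert_2^2$ and $\sum_jp_j(e)=1$, we have $0<p_j(e)\le1$.

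Fix $p=p_j$ and let $U$ be the set of all $z\in\bigcup_c\,p\star A_c$ with
$z^*\star z=p$. This is an abelian group with identity $p$. If $z$ is a
non--zero element of $p\star A_c$\,, then $z^*\star z\in p\star A_K=\C p$ and
$(z^*\star z)(e)=\lVert z\rVert_2^2>0$. So $z$ is a scalar multiple of an
element of $U$, and $U$ spans a dense subspace of $p\star A$. Every $z\in U$
is supported by one coset of $K$, whence
\[
\lVert z\rVert_1\le\lvert K\rvert^{1/2}\,\lVert z\rVert_2
=\lvert K\rvert^{1/2}\,p(e)^{1/2}\le\lvert K\rvert^{1/2}.
\]
The inclusion of $U$ thus extends to a bounded homomorphism
$\ell^1(U)\to p\star A$ with dense range. By \cite{J1}, the group algebra of
an abelian group is amenable, and amenability passes to the closure of a
continuous homomorphic image. Hence each $p_j\star A$ is amenable, and so is
their finite direct sum $A$.
\end{proof}

\begin{Rems}
(a) Let $G$ be a compact abelian group and $B$ a group of automorphisms of
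$G$. The Fourier transform identifies the $B$--invariant part of $A(G)$ with
$\ell^1(\widehat G)^B$. By Theorem~\ref{thdisc}, this algebra is amenable if
and only if the finite $B$--orbits in $\widehat G$ have bounded cardinality.
For compact $B$ these are Fourier algebras of orbit hypergroups, the subject
of \cite{V}.

(b) If a finite group $G$ has conjugacy classes of sizes $s_1,\dots,s_k$ with
$s_{i+1}\ge4s_i^4$, then Lemma~\ref{orbit} and Proposition~\ref{scales} give
$\AM(\ZL(G))\ge k/4$.

(c) We do not characterize amenability of $\ZL(G)$ for locally compact groups
that are neither compact nor discrete. We also do not know whether the last
assertion of Proposition~\ref{scales} holds for the Haar weights of an
arbitrary discrete hypergroup, where \eqref{T} is not available.
\end{Rems}

\appendix
\section{Fixed points of finite groups} \label{AppenA}
The following lemma goes back to Kepert \cite{K}. We include a proof of the
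form that we need.

\begin{Lem} \label{fixed}
Let $A$ be a commutative unital amenable Banach algebra and $Q$ a finite group
acting on $A$ by bounded automorphisms. Then the fixed point algebra $A^Q$ is
amenable.
\end{Lem}
\begin{proof}
The algebra $A\ptp A$ is commutative with unit $\mathbf1=1\otimes1$, and $m$
is a homomorphism on it. For $a\in A$ put $\partial a=a\otimes1-1\otimes a$,
so that $a\cdot w-w\cdot a=(\partial a)\,w$. Given a bounded approximate
diagonal $(w_\alpha)$ of $A$, define
\[
v_\alpha=\mathbf1-\prod_{(q,r)\in Q\times Q}
\bigl(\mathbf1-(q\otimes r)(w_\alpha)\bigr)\,.
\]
This net is bounded and each $v_\alpha$ is invariant under $Q\times Q$.

For $a\in A^Q$ we have
$(\partial a)\,(q\otimes r)(w_\alpha)=(q\otimes r)((\partial a)\,w_\alpha)\to0$.
Since $v_\alpha$ is a polynomial without constant term in the elements
$(q\otimes r)(w_\alpha)$, it follows that $(\partial a)\,v_\alpha\to0$.
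Moreover, $1-m(v_\alpha)$ is a product of bounded factors, one of which is
$1-m(w_\alpha)$. Hence $m(v_\alpha)\to1$.

Let $E\colon A\to A^Q$ be the average over $Q$. The map
$E\otimes E\colon A\ptp A\to A^Q\ptp A^Q$ is a bounded homomorphism of
$A^Q$--bimodules. Its composition with the canonical map into $A\ptp A$ is the
average over $Q\times Q$, which fixes $v_\alpha$\,. Thus
$m((E\otimes E)v_\alpha)=m(v_\alpha)$, and the elements
$(E\otimes E)v_\alpha$ form a bounded approximate diagonal of $A^Q$.
\end{proof}

\end{document}
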